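# Bayesian inference for reversible diffusions on $\mathbb R^d$: minimax rates without mixing conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the local minimax risk for estimating the drift of a reversible diffusion on all of $\mathbb R^d$ from one trajectory. The result holds in every dimension, for every time horizon $T\ge1$, and for every potential with bounded Hölder gradient and integrable Gibbs density. No tail or mixing condition is imposed. The risk is the sum of a smoothing term, which depends on the Gibbs density, and an exploration term, which depends on the commute time between two independent equilibrium positions. A single stationary Matérn prior attains this rate for all such potentials simultaneously. We deduce necessary and sufficient conditions for the classical nonparametric rate, compute the rates for heavy-tailed and metastable systems, and extend the minimax theorem to discrete observations.

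*MSC2020 subject classifications.* Primary 62G20; secondary 62F15, 60J60, 62M05.

*Keywords.* Bayesian nonparametrics, reversible diffusions, local minimax risk, commute time, metastability, Gaussian processes.

## 1. Introduction

Suppose that a particle is followed up to time $T$, and that its path $X^T=(X_t:0\le t\le T)$ solves

$$dX_t=\nabla B(X_t)\,dt+dW_t, \tag{1}$$

where $W$ is a Brownian motion in $\mathbb R^d$ and the potential $B:\mathbb R^d\to\mathbb R$ is unknown. If $e^{2B}$ is integrable, the process is reversible with respect to the Gibbs density $\mu_B\propto e^{2B}$. We ask how accurately the force field $\nabla B$ can be recovered on the whole space, and whether a standard Bayesian method achieves this accuracy.

Equation (1) is a basic model of molecular motion. The potentials that matter in applications often have several wells separated by high barriers, or confine the particle only weakly at infinity. The process then approaches equilibrium very slowly, and parts of the landscape may never be visited during the experiment [6]. A statistical theory for such systems has to say what this costs.

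Posterior contraction rates for scalar diffusions were obtained by van der Meulen, van der Vaart and van Zanten [32] and by Pokern, Stuart and van Zanten [28], using local times. In higher dimensions, Nickl and Ray [27] treated periodic drifts. Giordano and Ray [16] gave the first rates for priors on the potential. They obtained the rate $T^{-s/(2s+d)}$ for periodic $B$, rescaled priors and drifts of smoothness $s>(d-1)\vee\frac12$. They leave the non-periodic problem open in [16, Section 3.2], explaining that their method would need uniformly strong recurrence and new estimates for the Poisson equation. Later work [2, 17, 20, 26] also takes place on the torus or on bounded domains. On $\mathbb R^d$ with $d\ge2$, we know only of posterior consistency results such as [18].

Frequentist rates on $\mathbb R^d$ are due to Dalalyan and Reiß [9], Strauch [30], and Aeckerle-Willems and Strauch [1], among others. They assume a spectral gap or exponential mixing, and their losses are local or suppress the tails. Comte and Genon-Catalot [8] consider non-compact supports for exponentially mixing scalar diffusions. Löcherbach and Loukianova [25] need only recurrence, but estimate at a fixed point.

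In this paper we solve the problem on the whole space without any mixing assumption. For every ergodic model (1) with a bounded $s$-Hölder drift, the local minimax risk in squared $L^2(\mu_B)$-loss is

$$\int_{\mathbb R^d}\frac{\mu_B(x)\,dx}{(1+T\mu_B(x))^{2s/(2s+d)}}\;+\;\sum_{Q\ne Q'}\mu_B(Q)\,\mu_B(Q')\,e^{-T/R_B(Q,Q')}, \tag{2}$$

up to constant factors in the risk and in $T$ (Theorem 2.1). The sum runs over unit cubes, and $R_B(Q,Q')$ is their commute time. The constants depend only on $d$, $s$ and the Hölder norm, so they are unaffected by the tails of $\mu_B$ and by the number and depth of the wells. The posterior from a Matérn prior, with no rescaling or truncation, attains (2) in a bounded version of the same loss (Theorem 2.3).

The first term in (2) is what $T$ independent design points would give, since it corresponds to a local sample size $T\mu_B(x)$. The second term is the entire cost of dependence, and it is additive. For a single basin in dimension $d\ge3$ it is never dominant, however slowly the process mixes. For heavy tails it can cost a logarithm when $d=2$ and a power of $T$ when $d=1$. The same term appears for discrete observations, uniformly in the sampling step (Theorem 3.2).

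The usual testing approach [13] needs error probabilities that are exponentially small in $T$ times the squared rate. Here the path can miss a region with much larger probability than that. We therefore separate two scales. Inside a cell, a local Poincaré inequality compares the path integral of a function with that of its cell average, at exponential accuracy. This takes over the role played by local time when $d=1$. Between cells we only need to know which cells receive their expected share of time. That question does not involve the parameter, so a first moment bound suffices, and commute times give the sharp one.

Several ingredients are known. We use the Feynman–Kac bound for additive functionals as in Wu [34], and the information inequalities for tempered posteriors of Zhang [35]; see also [5]. Decompositions into rapidly mixing cells are familiar for Markov chains [21], and occupation times on finite graphs were compared through effective resistance by Kahn, Kim, Lovász and Vu [22]. Closest in spirit on the statistical side are the results of Chan, Ding and Li [7] and Han, Jana and Wu [19] for finite chains, and of Ziemann and Tu [36], where mixing enters only through a burn-in time.

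## 2. Main results

### 2.1. Basic notation and definitions

We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|_\mu$ for the norm of $L^2(\mu)$, and we identify measures with their densities. Let $s>0$ and $k=\lceil s\rceil-1$. The space $C^s(D)$ consists of the functions on $D$ with bounded derivatives up to order $k$, those of order $k$ being $(s-k)$-Hölder. We omit $D$ when $D=\mathbb R^d$. The $L^2$-Sobolev spaces are $H^\alpha$. The continuously differentiable functions on $\mathbb R^d$, with locally uniform convergence of functions and gradients, form the space $\mathcal C$.

The *unit cubes* are $Q_k=k+[0,1)^d$, $k\in\mathbb Z^d$. Throughout,

$$\beta=\frac{2s}{2s+d}.$$

The symbols $\lesssim$, $\gtrsim$, $\simeq$ and the letters $c,C$ refer to positive constants. Unless a particular potential has been fixed, these depend only on $d$, $s$ and the bound $A$ below.

### 2.2. Diffusions on the whole space and Bayesian inference

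For $B\in\mathcal C$ with $\int e^{2B}<\infty$, set

$$\mu_B=\frac{e^{2B}}{\int e^{2B}},\qquad \mathcal E_B(u)=\frac12\int|\nabla u|^2\,d\mu_B,\quad u\in H^1(\mu_B).$$

The solution of (1) is the diffusion associated with this Dirichlet form. It is non-explosive, reversible and ergodic [12]. We take $X_0\sim\mu_B$ and write $\mathbb P_B$ and $\mathbb E_B$ for law and expectation. Fixed starting points are discussed in Section 3.3.

Let $\mathcal Q$ be a countable partition of $\mathbb R^d$ into Borel cells of positive measure. Except in Theorem 2.5 and where we say otherwise, the cells are the unit cubes. Write $u_Q=\mu_B(Q)^{-1}\int_Qu\,d\mu_B$ and $\bar u=\sum_Qu_Q1_Q$. The *commute time* between two cells is

$$R_B(Q,Q')=\sup\{(u_Q-u_{Q'})^2:\mathcal E_B(u)\le1\}.$$

For two states of a reversible Markov chain, this formula gives the mean time to travel from one to the other and back [3, Chapter 3]. Note that $\sqrt{R_B}$ satisfies the triangle inequality. The two terms in (2) are

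$$\varepsilon_B^2(T)=\int\mu_B(1+T\mu_B)^{-\beta}\,dx,\qquad m_B(T)=\sum_{Q\ne Q'}\mu_B(Q)\mu_B(Q')e^{-T/R_B(Q,Q')}.$$

Our main parameter space is

$$\mathcal B(s,A)=\Big\{B:\ \|\nabla B\|_{C^s}\le A,\ \int e^{2B}<\infty\Big\}.$$

It allows arbitrarily heavy tails and infinitely many wells of arbitrary depth. Each $B\in\mathcal B(s,A)$ satisfies

$$\mu_B(x)\le e^{2A|x-y|}\mu_B(y). \tag{3}$$

Hence $\mu_B(x)\simeq\mu_B(Q)\le1$ on each unit cube $Q$, and $\varepsilon_B^2(T)\gtrsim T^{-\beta}$ for $T\ge1$. The Poincaré inequality for a cube then gives, with $\tau=\tau(d,A)\ge1$,

$$\|u-\bar u\|_{\mu_B}^2\le\tau\,\mathcal E_B(u)\qquad\text{for all }u\in H^1(\mu_B). \tag{4}$$

Given $X_0$, the log-likelihood is $\ell_T(B)=\int_0^T\nabla B(X_t)\cdot dX_t-\frac12\int_0^T|\nabla B(X_t)|^2dt$, of which we take a jointly measurable version. A prior $\Pi$ on $\mathcal C$ gives the posterior

$$d\Pi(B\mid X^T)\propto e^{\ell_T(B)}\,d\Pi(B).$$

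Besides $L^2(\mu)$-loss we use the bounded metric

$$\delta_\mu(b,b')^2=\int\big(|b-b'|^2\wedge1\big)\,d\mu.$$

The two are equivalent on uniformly bounded vector fields.

### 2.3. Minimax rates

#### 2.3.1. The local minimax risk

The difficulty of the problem varies greatly over $\mathcal B(s,A)$, so we measure it near each potential $B_0$. Put

$$\mathcal N(B_0)=\{B_0+g:\|g\|_\infty+\|\nabla g\|_{C^s}\le1\},\qquad \mathcal R_T(B_0)=\inf_{\hat b}\sup_{B\in\mathcal N(B_0)}\mathbb E_B\|\hat b-\nabla B\|_{\mu_B}^2.$$

The infimum is over all estimators based on $X^T$, including those that use knowledge of $B_0$.

**Theorem 2.1.** *Let $d\ge1$ and $s,A>0$. There are $c,C>0$, depending only on $(d,s,A)$, such that for all $B_0\in\mathcal B(s,A)$ and all $T\ge1$,*

$$c\,\big\{\varepsilon_{B_0}^2(T)+m_{B_0}(CT)\big\}\le\mathcal R_T(B_0)\le C\,\big\{\varepsilon_{B_0}^2(T)+m_{B_0}(cT)\big\}.$$

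*The same bounds hold for the loss $\delta_{\mu_B}^2$. The upper bound is attained by an estimator that depends on $s$ and $A$ but not on $B_0$.*

The theorem shows exactly how much recurrence is needed for the rate of the periodic model.

**Corollary 2.2.** *Let $B_0\in\mathcal B(s,A)$. Let $\mathbf R$ be the commute time between the cubes containing two independent draws from $\mu_{B_0}$. Then $\mathcal R_T(B_0)\simeq T^{-2s/(2s+d)}$ as $T\to\infty$ if and only if*

$$\int\mu_{B_0}^{\,d/(2s+d)}\,dx<\infty\qquad\text{and}\qquad\sup_{t>0}\,t^{2s/(2s+d)}\Pr(\mathbf R>t)<\infty.$$

In particular, the commute time need not have a finite mean.

#### 2.3.2. Examples

The computations for the following examples are in the Appendix.

**Example 2.1 (A single basin).** Let $B_0\in\mathcal B(s,A)$, and suppose that $\mu_{B_0}(x)$ is comparable to a non-increasing function of $|x|$. If $d\ge3$, then $\mathcal R_T(B_0)\simeq\varepsilon_{B_0}^2(T)$, whatever the tails.

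Suppose more specifically that $\mu_{B_0}(x)\simeq(1+|x|)^{-d-\gamma}$ with $\gamma>0$, so that there is no spectral gap. Then, as $T\to\infty$,

$$\mathcal R_T(B_0)\simeq T^{-\frac{2s}{2s+d}}(\log T)^{1\{\gamma=2s\}}+\begin{cases}T^{-\gamma/(\gamma+2)},&d=1,\\ (T/\log T)^{-\gamma/(\gamma+2)},&d=2,\\ T^{-\gamma/(\gamma+d)},&d\ge3.\end{cases}$$

For $d\ge2$ the classical rate holds exactly when $\gamma>2s$. This agrees with the moment threshold of Kohler, Krzyżak and Walk [24] for independent data. For $d=1$ the condition is $\gamma\ge4s$.

**Example 2.2 (Two wells).** Let $\nu(x)\propto\exp(-\sqrt{1+|x|^2})$ and $\mu_{B_0}=\frac12\nu(\cdot-Le_1)+\frac12\nu(\cdot+Le_1)$ with $L\in\mathbb N$. The commute time $R_L$ between $Q_{Le_1}$ and $Q_{-Le_1}$ satisfies $\log R_L=L+O(\log(1+L))$. Uniformly in $L$ and $T\ge1$,

$$T^{-\beta}+e^{-CT/R_L}\lesssim\mathcal R_T(B_0)\lesssim T^{-\beta}+e^{-cT/R_L}.$$

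The time needed to reach a small risk $\eta^2$ is therefore of order $\eta^{-(2s+d)/s}+R_L\log(1/\eta)$. The barrier crossing time adds to the usual sample size instead of multiplying it.

**Example 2.3 (Light tails are not enough).** For every $\kappa\in(0,1)$ there is a smooth $B_0$, with bounded derivatives of every positive order, such that $\mu_{B_0}(x)\lesssim e^{-|x|}$ and $\limsup_{T\to\infty}T^\kappa\,\mathcal R_T(B_0)>0$.

### 2.4. Gaussian process priors

Let $\Pi_s$ be the law of the centred Matérn process on $\mathbb R^d$ with covariance

$$\int_{\mathbb R^d}e^{i(x-y)\cdot\xi}(1+|\xi|^2)^{-\alpha}\,d\xi,\qquad\alpha=s+1+d/2.$$

Its paths lie in $\mathcal C$, and its reproducing kernel Hilbert space (RKHS) is $H^\alpha(\mathbb R^d)$. The prior does not depend on $T$ and carries no information about where the particle is confined. We write $\hat B_T$ for the posterior mean.

**Theorem 2.3.** *Let $d\ge1$ and $s,A>0$. There is $C=C(d,s,A)$ such that for all $B_0\in\mathcal B(s,A)$ and $T\ge1$,*

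$$\mathbb E_{B_0}\int\delta_{\mu_{B_0}}(\nabla B,\nabla B_0)^2\,d\Pi_s(B\mid X^T)\le C\big\{\varepsilon_{B_0}^2(T)+m_{B_0}(T/64)\big\}.$$

*The same bound holds for $\mathbb E_{B_0}\delta_{\mu_{B_0}}(\nabla\hat B_T,\nabla B_0)^2$.*

By Theorem 2.1, this one posterior is rate optimal around every $B_0\in\mathcal B(s,A)$. The same prior also handles unbounded drifts, such as those of the Ornstein–Uhlenbeck process and of polynomial multi-well potentials.

**Theorem 2.4.** *Let $s>0$. Suppose that $\|B_0\|_{C^{s+1}(\{|x|\le r\})}$ grows at most polynomially in $r$ and that $\mu_{B_0}$ has moments of all orders. Then for every bounded cube $K$ and every $M_T\to\infty$,*

$$\mathbb E_{B_0}\Pi_s\big(\|\nabla B-\nabla B_0\|_{L^2(K)}\ge M_TT^{-s/(2s+d)}\bigm|X^T\big)\to0.$$

*If $\mu_{B_0}$ also satisfies a Poincaré inequality, the expected posterior loss in Theorem 2.3 is $O(T^{-2s/(2s+d)})$.*

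### 2.5. A general contraction theorem for reversible diffusions

The preceding upper bounds come from a result with absolute constants, which assumes neither smoothness nor boundedness of the drift. Fix $B_0\in\mathcal C$ with $\int e^{2B_0}<\infty$, and write $\mu=\mu_{B_0}$. Let $\mathcal Q$ be any partition for which (4) holds at $B=B_0$ with some $\tau>0$. For instance, the cells may be small cubes or metastable basins. Under a global Poincaré inequality one may take the single cell $\mathbb R^d$, and then $m_{B_0}=0$.

Define

$$\mathcal L(B)=\int\big(|\nabla B-\nabla B_0|^2\wedge\tau^{-1}\big)d\mu,\qquad H(B)=\int_0^T|\nabla B-\nabla B_0|^2(X_t)\,dt,\qquad r_T=\frac8T+\frac{70}\tau m_{B_0}(T/64).$$

The mass that a prior $\Pi$ places near the truth is measured by

$$\Phi_T(\Pi)=-\log\int e^{-\frac T4\|\nabla B-\nabla B_0\|_\mu^2}\,d\Pi(B).$$

Suppose that $\Pi$ is centred Gaussian with RKHS $\mathbb H$ and $\int\|\nabla B\|_\mu^2\,d\Pi<\infty$. Let $M$ be the trace class operator on $\mathbb H$ with $\langle g,Mg\rangle_{\mathbb H}=\|\nabla g\|_\mu^2$. Our version of the concentration function of [33] is

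$$\varphi_T(\Pi)=\inf_{g\in\mathbb H}\big\{\|g\|_{\mathbb H}^2+T\|\nabla g-\nabla B_0\|_\mu^2\big\}+\log\det(I+TM).$$

**Theorem 2.5.** *In this setting, the following hold for every $T>0$.*

*(a) For any prior $\Pi$ with $\Phi_T(\Pi)<\infty$, the tempered posterior $d\pi\propto e^{\ell_T/2}\,d\Pi$ satisfies*

$$\mathbb E_{B_0}\int\mathcal L\,d\pi\le\frac{176\,\Phi_T(\Pi)}T+r_T.$$

*(b) For a Gaussian prior as above, the ordinary posterior and its mean satisfy*

$$\max\Big\{\mathbb E_{B_0}\int\mathcal L\,d\Pi(\cdot\mid X^T),\ \mathbb E_{B_0}\mathcal L(\hat B_T)\Big\}\le\frac{176\,\varphi_T(\Pi)}T+2r_T.$$

*(c) There is a random variable $U\ge0$ with $\mathbb E_{B_0}U\le r_T$ such that, for any prior $\Pi$ and any $z>0$,*

$$\mathbb E_{B_0}\Pi\Big(\mathcal L>\frac{136z}T+U\Bigm|X^T\Big)\le\mathbb E_{B_0}\Pi(H>z\mid X^T)+\frac{2\Phi_T(\Pi)+2}z+e^{-z}.$$

The quantity $\sqrt H$ is the path-dependent distance in which [32] proves contraction. Part (c) converts such a result into one for a deterministic distance, in any dimension.

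## 3. Generalizations and extensions

### 3.1. Adaptation

The posterior in Theorem 2.3 adapts to the tails and to the dynamics, but uses the value of $s$. Tempering removes this dependence. Let $\Pi_*$ be the mixture of the priors $\Pi_{j/k}$, $j,k\in\mathbb N$, with weights proportional to $(jk)^{-2}$.

**Corollary 3.1.** *The tempered posterior $d\pi\propto e^{\ell_T/2}\,d\Pi_*$ satisfies the first bound of Theorem 2.3 for all $s,A>0$.*

### 3.2. Discrete observations

Suppose that only $X_0,X_\Delta,\dots,X_{n\Delta}$ are observed. Let $T=n\Delta$, and let $\mathcal R_{T,\Delta}(B_0)$ be the corresponding local minimax risk. Set

$$\varepsilon_B^2(T,\Delta)=\varepsilon_B^2(T)+\int\mu_B(1+n\mu_B)^{-\frac{2s}{2s+2+d}}\,dx.$$

**Theorem 3.2.** *There are $c,C>0$, depending only on $(d,s,A)$, such that for all $B_0\in\mathcal B(s,A)$, all $0<\Delta\le1$ and all $T=n\Delta\ge1$,*

$$c\,\big\{\varepsilon_{B_0}^2(T,\Delta)+m_{B_0}(CT)\big\}\le\mathcal R_{T,\Delta}(B_0)\le C\,\big\{\varepsilon_{B_0}^2(T,\Delta)+m_{B_0}(cT)\big\}.$$

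*The upper bound is attained by an estimator that does not depend on $B_0$.*

Discrete sampling thus changes the smoothing term and leaves the exploration term intact. The added integral reflects the difficulty of estimating a density gradient from $n$ points. For invariant densities of exponentially mixing diffusions, a similar change of regime was found by Amorino and Gloter [4].

### 3.3. Initial conditions and remaining questions

Let $B\in\mathcal B(s,A)$ and $X_0=x_0$. By (3) and the heat kernel bound (12) below, the law of $X_1$ is at most $C\mu_B/\mu_B(x_0)$. If the first unit of time is discarded, the upper bounds over $\mathcal B(s,A)$ therefore remain valid with the extra factor $C/\mu_B(x_0)$.

The matching of the exploration term requires a bounded drift. For unbounded drifts, Theorem 2.5 gives only an upper bound. Our posterior bounds on the whole space are in the loss $\delta_\mu$, and to obtain $L^2(\mu)$-loss we clip the estimator. We do not treat non-reversible drifts.

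## 4. Proof of Theorem 2.5

We drop the subscript $B_0$ and write $N_T(D)=\int_0^T1_D(X_t)\,dt$.

### 4.1. Two inequalities for the occupation measure

Both lemmas rest on the following fact (cf. [34]). For bounded measurable $F$,

$$\int Fu^2\,d\mu\le\mathcal E(u)\ \text{ for all }u\in H^1(\mu)\quad\Longrightarrow\quad\mathbb E\exp\int_0^TF(X_t)\,dt\le1. \tag{5}$$

Indeed, let $L$ be the self-adjoint generator of $X$ on $L^2(\mu)$. The hypothesis says that $L+F\le0$, and by the Feynman–Kac formula the expectation equals $\langle1,e^{T(L+F)}1\rangle_\mu$.

**Lemma 4.1.** *If $0\le V\le1/\tau$, then $\mathbb E\exp\big(\frac13\int_0^T(\bar V-2V)(X_t)\,dt\big)\le1$.*

*Proof.* The functions $\bar V$ and $\bar u$ are constant on cells. Therefore

$$\int\bar Vu^2d\mu=\int V\bar u^2d\mu+\int\bar V(u-\bar u)^2d\mu\le2\int Vu^2d\mu+\int(2V+\bar V)(u-\bar u)^2d\mu.$$

By (4), the last term is at most $3\mathcal E(u)$. Apply (5) with $F=(\bar V-2V)/3$. ∎

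**Lemma 4.2.** *For a cell $Q$, let $m_Q(t)=\sum_{Q'\ne Q}\mu(Q')e^{-t/R(Q,Q')}$. Then*

$$\mathbb P\big(N_T(Q)<T\mu(Q)/8\big)\le70\,m_Q(T/64)+e^{-T/(8\tau)}.$$

*Proof.* Let $D$ be the union of the cells $Q'$ with $R(Q,Q')\le T$, and put

$$a=\frac1T\sum_{Q'\subset D}\mu(Q')R(Q,Q')\in[0,1].$$

We have $u_{Q'}^2\le2u_Q^2+2R(Q,Q')\mathcal E(u)$. With (4) and Jensen's inequality, this gives

$$\int_Du^2d\mu\le\tau\mathcal E(u)+\sum_{Q'\subset D}\mu(Q')u_{Q'}^2\le(\tau+2aT)\,\mathcal E(u)+\frac2{\mu(Q)}\int_Qu^2d\mu.$$

So (5) applies to $F=(1_D-2\cdot1_Q/\mu(Q))/(\tau+2aT)$. Markov's inequality yields

$$\mathbb P\Big(N_T(D)\ge\frac T2,\ N_T(Q)<\frac{T\mu(Q)}8\Big)\le e^{-T/(4\tau+8aT)}\le e^{-T/(8\tau)}+e^{-1/(16a)},$$

where the last term is zero if $a=0$. By stationarity,

$$\mathbb P(N_T(D)<T/2)\le2\mu(D^c)\le2e\,m_Q(T/64).$$

It remains to bound $e^{-1/(16a)}$ for $a>0$. A $[0,1]$-valued variable with mean $a$ is at least $a/2$ with probability at least $a/2$. Hence the cells with $R(Q,Q')\ge aT/2$ have total mass at least $a/2$, and $m_Q(T/64)\ge\frac a2e^{-1/(32a)}$. Since $e^{-1/(32a)}\le32a$, we get $e^{-1/(16a)}\le64\,m_Q(T/64)$. Finally, $64+2e<70$. ∎

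### 4.2. Bounds for the posterior

Put $h_B=\nabla B-\nabla B_0$ and $V_B=|h_B|^2\wedge\tau^{-1}$, and define

$$\bar H(B)=\int_0^T\bar V_B(X_t)\,dt=\sum_QN_T(Q)(V_B)_Q,\qquad U=\frac1\tau\sum_Q\mu(Q)\,1\Big\{N_T(Q)<\frac{T\mu(Q)}8\Big\}.$$

Split the sum $\mathcal L(B)=\sum_Q\mu(Q)(V_B)_Q$ according to the indicator in $U$. Using Lemma 4.2, we obtain

$$\mathcal L(B)\le\frac8T\bar H(B)+U\ \text{ for all }B,\qquad\mathbb EU\le r_T. \tag{6}$$

*Proof of (a).* Let

$$\Lambda_B=e^{\ell_T(B)-\ell_T(B_0)}=\exp\Big(\int_0^Th_B(X_t)\cdot dW_t-\tfrac12H(B)\Big),\qquad Z=\int\Lambda_B^{1/2}\,d\Pi(B),$$

so that $d\pi=\Lambda_B^{1/2}\,d\Pi/Z$. Write $\Phi=\Phi_T(\Pi)$ and $d\varrho=e^{\Phi-T\|h_B\|_\mu^2/4}\,d\Pi$. By stationarity, $\mathbb E\log\Lambda_B=-\frac T2\|h_B\|_\mu^2$ for $\varrho$-almost every $B$. Jensen's inequality under the probability measure $\varrho$ therefore gives $\mathbb E\log Z\ge-\Phi$.

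Jensen's inequality under $\pi$ gives

$$\frac18\int H\,d\pi\le\log\int\Lambda_B^{1/2}e^{H(B)/8}d\Pi-\log Z,\qquad\mathrm{KL}(\pi\|\Pi)\le\log\int\Lambda_B\,d\Pi-2\log Z.$$

Both integrands on the right are stochastic exponentials, so their means are at most one. Hence

$$\mathbb E\int H\,d\pi\le8\Phi,\qquad\mathbb E\,\mathrm{KL}(\pi\|\Pi)\le2\Phi. \tag{7}$$

By the variational formula for relative entropy,

$$\frac13\int\bar H\,d\pi\le\frac23\int H\,d\pi+\mathrm{KL}(\pi\|\Pi)+\log\int e^{(\bar H-2H)/3}\,d\Pi.$$

The last term has non-positive mean by Lemma 4.1 and Jensen's inequality. Thus $\mathbb E\int\bar H\,d\pi\le22\Phi$, and (a) follows from (6).

*Proof of (b).* Write $B=\sum_i\xi_ie_i$, where $(e_i)$ is an orthonormal basis of $\mathbb H$. Then $\ell_T(B)=\sum_i\xi_iS_i-\frac12\sum_{i,j}\xi_iG_{ij}\xi_j$, with

$$S_i=\int_0^T\nabla e_i(X_t)\cdot dX_t,\qquad G_{ij}=\int_0^T\nabla e_i\cdot\nabla e_j(X_t)\,dt.$$

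Since $\operatorname{tr}M<\infty$, almost surely $S\in\ell^2$ and $G$ is trace class. For $v\in\{1,2\}$, let $\Pi^{(v)}$ be the law of $\sqrt v\,B$ under $\Pi$. Completing the square shows that the probability measure proportional to $e^{\ell_T/v}\,d\Pi^{(v)}$ is, in these coordinates,

$$N\big((I+G)^{-1}S,\ v\,(I+G)^{-1}\big). \tag{8}$$

For $v=1$ this is the posterior. For $v=2$ it is the tempered posterior $\pi$ of the prior $\Pi^{(2)}$.

It follows that a posterior draw has the law of $(B'+B'')/2$, where $B'$ and $B''$ are independent with law $\pi$. The mean $\hat B_T$ has the same form with $B''=2\hat B_T-B'$, which also has law $\pi$. In both cases we use

$$\mathcal L\big((B'+B'')/2\big)\le\mathcal L(B')+\mathcal L(B'').$$

To bound $\Phi_T(\Pi^{(v)})$, shift by $g\in\mathbb H$ with the Cameron–Martin formula. The terms linear in $B$ in the exponent can be dropped by symmetry, because $\cosh\ge1$. This gives

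$$\Phi_T(\Pi^{(v)})\le\inf_{g\in\mathbb H}\Big\{\frac{\|g\|_{\mathbb H}^2}{2v}+\frac T4\|\nabla g-\nabla B_0\|_\mu^2\Big\}+\frac12\log\det\Big(I+\frac{vT}2M\Big)\le\frac12\varphi_T(\Pi). \tag{9}$$

Now apply (a) to $\Pi^{(2)}$.

*Proof of (c).* By (6), it suffices to bound the posterior mass of $\{H\le z,\ \bar H>17z\}$. For fixed $B$, this event has probability at most $e^{-5z}$ by Lemma 4.1. Also $\mathbb E[\Lambda_B^2e^{-H(B)}]\le1$. By the Cauchy–Schwarz inequality,

$$\mathbb E\big[\Lambda_B1\{H(B)\le z,\ \bar H(B)>17z\}\big]\le e^{z/2}e^{-5z/2}=e^{-2z}.$$

The denominator $\int\Lambda_B\,d\Pi$ is at least $Z^2$. Since $\mathbb E(\log Z)_+\le\mathbb EZ\le1$, we have $\mathbb E(\log Z)_-\le\Phi+1$. Hence $\mathbb P(Z^2<e^{-z})\le(2\Phi+2)/z$, and the claim follows. ∎

## 5. Proofs for Matérn priors

### 5.1. The concentration function

Let $(\psi_\lambda)$ be an orthonormal basis of $L^2(\mathbb R^d)$ of compactly supported wavelets, with regularity and number of vanishing moments greater than $\alpha$ [15, Chapter 4]. Write $l(\lambda)\ge-1$ for the level, where $l=-1$ denotes the scaling functions. The functions $2^{-l(\lambda)\alpha}\psi_\lambda$ form a Riesz basis of $H^\alpha$.

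Assign each $\lambda$ to a unit cube $Q$ that meets the support of $\psi_\lambda$. Each cube receives $O(2^{ld})$ indices at level $l$. The corresponding supports lie in a concentric cube $Q^*$ of fixed size. Set

$$n_Q=T\mu(Q^*),\qquad\omega(x)=x(1+x)^{-\beta}\simeq x\wedge x^{d/(2s+d)}.$$

**Lemma 5.1.** *Let $f\in L^2(\mathbb R^d)$ be locally of class $C^{s+1}$, and put $a_Q=\|\nabla f\|_{C^s(Q^*)}$. Then, with a constant depending only on $d$ and $s$,*

$$\varphi_T(\Pi_s)\lesssim\|f\|_{L^2}^2+T\|\nabla f-\nabla B_0\|_\mu^2+\sum_Q(1+a_Q^2)\,\omega(n_Q).$$

*Proof.* Passing to the Riesz basis changes the eigenvalues of $M$ by at most a constant factor. Hadamard's inequality then gives

$$\log\det(I+TM)\le\sum_\lambda\log\big(1+CT2^{-2l(\lambda)\alpha}\|\nabla\psi_\lambda\|_\mu^2\big).$$

Supports at a given level have bounded overlap. So the sum of $\|\nabla\psi_\lambda\|_\mu^2$ over the indices of level $l$ assigned to $Q$ is $O(2^{l(d+2)}\mu(Q^*))$. By concavity, the indices assigned to $Q$ contribute at most a multiple of

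$$\sum_{l\ge-1}2^{ld}\log\big(1+n_Q2^{-l(2s+d)}\big)\lesssim\omega(n_Q).$$

For $l\ge0$, Taylor's formula gives $|\langle f,\psi_\lambda\rangle|\lesssim a_Q2^{-l\alpha}$. Define $g$ by keeping all scaling coefficients of $f$, together with the wavelet coefficients for which $2^{l(2s+d)}\le n_Q$. Then

$$\|g\|_{H^\alpha}^2\lesssim\|f\|_{L^2}^2+\sum_Qa_Q^2\,\omega(n_Q).$$

The omitted terms assigned to $Q$ sum to a function supported in $Q^*$ whose gradient is $O(a_Q(1+n_Q)^{-\beta/2})$. The cubes $Q^*$ have bounded overlap, so $T\|\nabla f-\nabla g\|_\mu^2\lesssim\sum_Qa_Q^2\,\omega(n_Q)$. ∎

### 5.2. Proofs of Theorem 2.3 and Corollary 3.1

The true potential is unbounded, whereas the prior is stationary. We therefore flatten it where few observations are expected, by taking

$$f=\tfrac12\log(1+T\mu).$$

This is $B_0$ plus a constant, composed with $t\mapsto\frac12\log(1+e^{2t})$. That map has bounded derivatives of every positive order, so $a_Q\lesssim1$. Moreover,

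$$f^2\lesssim\omega(T\mu),\qquad T\mu\,|\nabla f-\nabla B_0|^2=\frac{T\mu\,|\nabla B_0|^2}{(1+T\mu)^2}\lesssim\omega(T\mu).$$

Lemma 5.1 and (3) give

$$\varphi_T(\Pi_s)\lesssim\int\omega(T\mu(x))\,dx=T\varepsilon_{B_0}^2(T).$$

We also have $\delta_\mu(\nabla B,\nabla B_0)^2\le\tau\mathcal L(B)$ and $1/T\lesssim\varepsilon_{B_0}^2(T)$. Theorem 2.3 now follows from Theorem 2.5(b).

For the corollary, take $k=\lceil2/s+\log(eT)\rceil$, $j=\lfloor sk\rfloor$ and $s'=j/k\in[s/2,s]$. The estimates above hold uniformly over $s'\in[s/2,s]$, with one wavelet basis. Since $s-s'\le1/\log(eT)$ and $\mu\lesssim1$, replacing $s$ by $s'$ changes $\varepsilon_{B_0}^2(T)$ by a bounded factor. By (9),

$$\Phi_T(\Pi_*)\le\Phi_T(\Pi_{s'})+2\log(jk)+C\lesssim T\varepsilon_{B_0}^2(T).$$

Theorem 2.5(a) completes the proof. ∎

### 5.3. Proof of Theorem 2.4

Let $p$ be the order of polynomial growth. Apply Lemma 5.1 to $f(x)=\chi(x/T^\eta)B_0(x)$, where $\chi$ is a smooth compactly supported cutoff equal to one on the unit ball and $\eta=(1-\beta)/(2p+d)$. Then $\|f\|_{L^2}^2\lesssim T^{1-\beta}$ and $a_{Q_k}\lesssim(1+|k|)^p$. Since $\mu$ has all moments, $T\|\nabla f-\nabla B_0\|_\mu^2\to0$ and $\sum_k(1+|k|)^{2p}\mu(Q_k^*)^{1-\beta}<\infty$. Hence

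$$\varphi_T(\Pi_s)\lesssim T^{1-\beta}.$$

The last assertion of the theorem follows from Theorem 2.5(b) with the single cell $\mathbb R^d$.

For the first assertion, we show that with probability tending to one,

$$T\int_K|\nabla u|^2d\mu\lesssim\|u\|_{\mathbb H}^2+\int_0^T|\nabla u(X_t)|^2dt\qquad\text{for all }u\in\mathbb H. \tag{10}$$

Divide $K$ into equal blocks, and each block into $n_0^d$ cubes $D$ of side $r\simeq T^{-1/(2s+d)}$. Choose the constant $n_0$ so large that every polynomial $q$ of degree at most $s+d/2$ satisfies $\sup|q|\le2\max_D\inf_D|q|$ on a block. By the Bramble–Hilbert lemma [10] and the Sobolev embedding, a function $v$ is approximated uniformly on a block by such a polynomial, with error $O(r^s)$ times its $H^{s+d/2}$-seminorm on that block. Summing over blocks gives

$$\int_Kv^2\,dx\lesssim r^d\sum_D\inf_Dv^2+r^{2s+d}\|v\|_{H^{s+d/2}}^2.$$

Taking $v=\partial_iu$ shows that (10) holds as soon as $N_T(D)\ge T\mu(D)/8$ for every $D$.

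The proof of Lemma 4.1 uses the Poincaré inequality only on the cells where $V$ is not identically zero. It therefore applies to the cell $K$, with its Poincaré constant $\tau_K$, and to $V=1_D/\tau_K$. We get

$$\mathbb P\big(N_T(K)\ge T\mu(K)/2,\ N_T(D)<T\mu(D)/8\big)\le e^{-T\mu(D)/(12\tau_K)}\le e^{-cT^\beta}.$$

The ergodic theorem and a union bound prove (10).

Let $g$ nearly attain the infimum in $\varphi_T=\varphi_T(\Pi_s)$. For the measure $\pi$ in (8) with $v=2$, we have $\|\hat B_T\|_{\mathbb H}^2\le4\,\mathrm{KL}(\pi\|\Pi_s^{(2)})$ and $H(\hat B_T)\le\int H\,d\pi$. By (7) and (9), the right side of (10) at $u=\hat B_T-g$ has mean $O(\varphi_T)$. Also $T\|\nabla g-\nabla B_0\|_\mu^2\lesssim\varphi_T$. This controls the error of the posterior mean.

Let $M_K\le M$ be the operator of the form $\int_K|\nabla u|^2d\mu$. On the event (10), $I+TM_K\le C(I+G)$. So $T$ times the posterior variance in $L^2(K,\mu)$ is

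$$\operatorname{tr}\big(TM_K(I+G)^{-1}\big)\lesssim\operatorname{tr}\big(TM_K(I+TM_K)^{-1}\big)\le\log\det(I+TM)\le\varphi_T.$$

Since $\mu$ is bounded below on $K$, Markov's inequality finishes the proof. ∎

## 6. Proofs of the minimax bounds

### 6.1. Proofs of Theorem 2.1 and Corollary 2.2

Quantities without a subscript refer to $B_0$. Every $B\in\mathcal N(B_0)$ lies in $\mathcal B(s,A+1)$ and satisfies $e^{-4}\le\mu_B/\mu\le e^4$. For distinct unit cubes we have

$$R(Q,Q')\gtrsim\frac1{\mu(Q)}+\frac1{\mu(Q')},\qquad R_B(Q,Q')\lesssim R(Q,Q'). \tag{11}$$

The first bound follows by testing with a bump supported in one of the cubes. For the second, note that $\mathcal E_B\simeq\mathcal E$. By (4), the averages of $u$ over $Q$ under $\mu_B$ and $\mu$ differ by $O((\mathcal E(u)/\mu(Q))^{1/2})$, and the first bound absorbs this error.

*Upper bound.* Let $\hat b(x)$ be the projection of $\nabla\hat B_T(x)$ onto the ball of radius $A+1$. For $B\in\mathcal N(B_0)$,

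$$\|\hat b-\nabla B\|_{\mu_B}^2\le4(A+1)^2\,\delta_{\mu_B}(\nabla\hat B_T,\nabla B)^2.$$

Apply Theorem 2.3 at $B$, and use (11) to pass from $m_B$ to $m_{B_0}$.

*Lower bound.* Fix a non-zero $\zeta\in C_c^\infty((0,1)^d)$. For a cube $D=x_D+[0,r)^d$ contained in a unit cube $Q$, put $g_D(x)=\eta r^{s+1}\zeta((x-x_D)/r)$. Then $\|\nabla g_D\|_\mu^2\simeq\mu(Q)r^{2s+d}$. Choose $\eta=\eta(d,s)$ small. For any finite family of disjoint cubes, all the potentials $B_\sigma=B_0+\sum_D\sigma_Dg_D$, $\sigma_D\in\{0,1\}$, then lie in $\mathcal N(B_0)$.

Let $q_D$ be the minimum of $\int d\mathbb P_{B_\sigma}\wedge d\mathbb P_{B_{\sigma'}}$ over the pairs $\sigma,\sigma'$ that differ only at $D$. The $g_D$ have disjoint supports and gradients bounded by one. So Assouad's lemma [31, Section 2.7] gives

$$\inf_{\hat b}\max_\sigma\mathbb E_{B_\sigma}\delta_{\mu_{B_\sigma}}(\hat b,\nabla B_\sigma)^2\gtrsim\sum_Dq_D\|\nabla g_D\|_\mu^2.$$

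We use two infinite families of cubes. Our bounds on $q_D$ are uniform over their finite subfamilies, so we may pass to the limit.

*The smoothing term.* Divide each $Q$ into cubes of side $r_Q=1/\lceil(1+T\mu(Q))^{1/(2s+d)}\rceil$. The initial laws contribute at most $8$ to the Kullback–Leibler divergence between neighbouring hypotheses. By Girsanov's theorem, the paths contribute $O(T\mu(Q)r_Q^{2s+d})=O(1)$. The affinity of two laws is at least $\frac12e^{-\mathrm{KL}}$ [31, Lemma 2.6], so $q_D\gtrsim1$. The risk is therefore at least a multiple of $\sum_Q\mu(Q)r_Q^{2s}\simeq\varepsilon^2(T)$.

*The exploration term.* In each $Q$ take one concentric cube $D_Q$ of side $r_0(d,A)<1/3$, so small that its threefold dilate has mass at most $\mu(Q)/4\le1/4$. Let $0\le\chi_Q\le1$ be a cutoff that equals one on the twofold dilate, vanishes outside the threefold dilate, and has $|\nabla\chi_Q|\lesssim1$. Set

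$$p_Q=\inf_{B\in\mathcal N(B_0)}\mathbb P_B\big(X_t\notin\overline{D_Q}\text{ for all }t\le T\big).$$

On this event, the likelihood ratio of two hypotheses that differ only at $D_Q$ is the ratio of their initial densities. Hence $q_{D_Q}\ge e^{-8}p_Q$, and the risk is at least a multiple of $\sum_Q\mu(Q)p_Q$. It now suffices to show that

$$p_Q+p_{Q'}\gtrsim e^{-CT/R(Q,Q')}\qquad\text{for all }Q\ne Q',$$

because summing against $\mu(Q)\mu(Q')$ then gives $\sum_Q\mu(Q)p_Q\gtrsim m(CT)$.

Write $R=R(Q,Q')$. It is finite by the Poincaré inequality on a ball containing both cubes. Choose $u$ with $\mathcal E(u)\le1$ and $|u_Q-u_{Q'}|\ge\sqrt R/2$, and let $\theta$ be a median of $u$ under $\mu$. For one of the two cubes, say $Q$, we have $a:=|u_Q-\theta|\ge\sqrt R/4$. Then $|u-u_Q|\ge a$ on a set of mass at least $1/2$. Define

$$w=(1-\chi_Q)\min\{1,|u-u_Q|/a\}.$$

This function takes values in $[0,1]$, vanishes near $\overline{D_Q}$, and has $\|w\|_\mu^2\ge1/4$. By (4),

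$$\mathcal E(w)\lesssim a^{-2}\Big(\mathcal E(u)+\int_Q(u-u_Q)^2d\mu\Big)\lesssim\frac1R.$$

Fix $B\in\mathcal N(B_0)$, and let $P_t^0$ be the semigroup of its diffusion killed on $\overline{D_Q}$. It is self-adjoint, and $w$ belongs to its form domain [12, Section 4.4]. Positivity and Jensen's inequality for the spectral measure of $w$ bound the survival probability from below:

$$\langle1,P_T^01\rangle_{\mu_B}\ge\langle w,P_T^0w\rangle_{\mu_B}\ge\|w\|_{\mu_B}^2\exp\Big(-\frac{T\mathcal E_B(w)}{\|w\|_{\mu_B}^2}\Big)\gtrsim e^{-CT/R}.$$

This proves Theorem 2.1.

For the corollary, note that $T^\beta\varepsilon^2(T)$ increases to $\int\mu^{1-\beta}$. Moreover,

$$e^{-1}\Pr(\mathbf R>T)\le m(T)=\int_0^\infty\Pr(\mathbf R>T/x)\,e^{-x}\,dx.$$

Thus $m(T)=O(T^{-\beta})$ if and only if $\Pr(\mathbf R>t)=O(t^{-\beta})$. ∎

### 6.2. Proof of Theorem 3.2

Let $p_t$ and $P_t$ be the transition density and semigroup of a potential $B\in\mathcal N(B_0)$. The bounds of Qian and Zheng [29] for bounded drifts imply that, for every $\lambda>1$ and $t\le1$,

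$$t^{-d/2}e^{-\lambda|x-y|^2/(2t)}\lesssim p_t(x,y)\lesssim t^{-d/2}e^{-|x-y|^2/(2\lambda t)}, \tag{12}$$

with constants depending on $d$, $A$ and $\lambda$. Let $\Gamma_t$ be the density of $N(0,\frac54tI)$. Use (12) with some $\lambda<5/4$, and apply the interior Schauder estimates [11] to the backward equation on $[t/2,t]\times\{x':|x'-x|\le\sqrt t\}$. Together with the identity $p_t(x,y)=p_t(y,x)\mu_B(y)/\mu_B(x)$ and (3), this gives

$$p_t+\sqrt t\,|\nabla_xp_t|+\sqrt t\,|\nabla_yp_t|+t\,|\nabla_x^2p_t|\lesssim\Gamma_t(y-x). \tag{13}$$

**Lower bound.** The discrete data are a function of $X^T$, so only the added integral needs proof. We repeat the argument for the smoothing term with $r=r_Q=1/\lceil(1+n\mu(Q))^{1/(2s+2+d)}\rceil$. Let $p$ and $p'$ belong to two potentials that differ by $g=\pm g_D$. Write

$$\|F\|_*^2=\iint\frac{F(x,y)^2}{p_\Delta(x,y)}\,\mu(x)\,dx\,dy.$$

The divergence between the two laws is $O(1+n\|p'_\Delta-p_\Delta\|_*^2)$. So it suffices to prove

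$$\|p'_\Delta-p_\Delta\|_*^2\lesssim\mu(Q)\,r^{2s+2+d}. \tag{14}$$

With $t'=\Delta-t$, Duhamel's formula reads

$$p'_\Delta-p_\Delta=\int_0^\Delta I_t\,dt,\qquad I_t(x,y)=\int_Dp'_t(x,z)\,\nabla g(z)\cdot\nabla_zp_{t'}(z,y)\,dz.$$

Apply (13) once directly and once after integrating by parts. This yields $|I_t|\lesssim r^{s+1}k(t)J_t$, where

$$k(t)=\min\Big\{\frac1{r\sqrt{t'}},\ \frac1{\sqrt{tt'}}+\frac1{t'}\Big\},\qquad J_t(x,y)=\int_D\Gamma_t(z-x)\Gamma_{t'}(y-z)\,dz.$$

Put $v=y-x$ and $F_t=1_D*\Gamma_{tt'/\Delta}$. Then $J_t(x,y)=\Gamma_\Delta(v)F_t(x+tv/\Delta)$. By (3),

$$\int F_t(x+tv/\Delta)^2\mu(x)\,dx\lesssim e^{2A|v|}\,\|F_t\|_\infty\,\mu(Q)r^d.$$

The lower bound in (12) with $\lambda=5/4$ gives $\Gamma_\Delta(v)^2/p_\Delta(x,y)\lesssim\Delta^{-d/2}e^{-c|v|^2/\Delta}$. Integrating over $v$, we find

$$\|J_t\|_*\lesssim(\mu(Q)r^d)^{1/2}\min\{1,(r^2\Delta/(tt'))^{d/4}\}.$$

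The integral of $k(t)$ times the last minimum is bounded. Over $t\le\Delta/2$ it is at most a multiple of $\int_0^\Delta((t\Delta)^{-1/2}+\Delta^{-1})\,dt=3$. Over $t>\Delta/2$ it is at most a multiple of

$$\int_0^{r^2}\frac{dt'}{r\sqrt{t'}}+\int_{r^2}^\infty\Big(\frac{r^2}{t'}\Big)^{d/4}\frac{dt'}{t'}=2+\frac4d.$$

Minkowski's inequality now gives (14).

**Upper bound.** By (11), it suffices to prove the bound with $\mu$, $R$ and $m$ referring to the true potential $B$.

*Step 1: the number of visits to a cube.* Let

$$\mathcal D_t(u)=\langle u,(I-P_t)u\rangle_\mu=\frac12\iint(u(x)-u(y))^2p_t(x,y)\,\mu(x)\,dx\,dy.$$

The spectral theorem gives $\mathcal D_t\le(1\vee t/\Delta)\mathcal D_\Delta$. By (12), for every cube $D$ of side $r\le1$,

$$\int_D(u-u_D)^2d\mu\lesssim\mathcal D_{r^2}(u)\le(1+r^2/\Delta)\,\mathcal D_\Delta(u). \tag{15}$$

In the same way, $\|u-\bar u\|_\mu^2\lesssim\mathcal D_1(u)\le\mathcal E_\Delta(u)$, where $\mathcal E_\Delta=\mathcal D_\Delta/\Delta$.

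Let $u'$ be the convolution of $u$ with a fixed smooth probability density on the unit ball. Then

$$|\nabla u'(x)|^2+|u'(x)-u(x)|^2\lesssim\int_{|y-x|\le1}(u(y)-u(x))^2\,dy,$$

so that $\mathcal E(u')+\|u'-u\|_\mu^2\lesssim\mathcal E_\Delta(u)$. With the first bound in (11), this gives $(u_Q-u_{Q'})^2\lesssim R(Q,Q')\,\mathcal E_\Delta(u)$.

There is also a discrete form of (5). If $\int Fu^2d\mu\le\mathcal E_\Delta(u)$ for all $u$, then $0\le P_\Delta\le I-\Delta F\le e^{-\Delta F}$. The operator $P_{\Delta/2}e^{\Delta F}P_{\Delta/2}$ then has norm at most one, and

$$\mathbb E\exp\Big(\Delta\sum_{i<n}F(X_{i\Delta})\Big)=\big\langle1,(P_{\Delta/2}e^{\Delta F}P_{\Delta/2})^n1\big\rangle_\mu\le1.$$

The proof of Lemma 4.2 therefore applies to $\mathcal E_\Delta$ and the counts $\nu_Q=\#\{i<n:X_{i\Delta}\in Q\}$. It yields

$$\sum_Q\mu(Q)\,\mathbb P\big(\nu_Q<n\mu(Q)/8\big)\lesssim m(cT)+e^{-cT}. \tag{16}$$

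*Step 2: estimation from a fixed number of visits.* Continue the sampled chain indefinitely, and let $Y_1,Y_2,\dots$ be its successive positions in $Q$. In this step $X_0$ has density $f=\mu1_Q/\mu(Q)$. Then $(Y_i)$ is a stationary reversible chain. Denote its kernel by $P^Q$ and its Dirichlet form by $\mathcal D^Q(u)=\langle u,(I-P^Q)u\rangle_f$.

For bounded $u$ on $Q$, consider the extension $\tilde u(x)=\mathbb E[u(Y_1)\mid X_0=x]$. It satisfies $P_\Delta\tilde u=\tilde u$ outside $Q$ and $P_\Delta\tilde u=P^Qu$ on $Q$. Hence $\mathcal D_\Delta(\tilde u)=\mu(Q)\mathcal D^Q(u)$. So (15) holds for $D\subset Q$ with $f$ and $\mathcal D^Q$ in place of $\mu$ and $\mathcal D_\Delta$.

Let $V_l$ consist of the piecewise polynomials of degree at most $\lceil s\rceil$ on the dyadic subcubes of $Q$ of side $r=2^{-l}$. The space $V_{l+1}\ominus V_l$ has an $L^2(Q)$-orthonormal basis of $O(2^{ld})$ functions $\psi$, each supported in one such cube $D$ and with integral zero. On $Q$, the density $f$ is bounded above and below and has bounded $C^{s+1}$-norm. Thus $|\int\psi f|\lesssim r^{1+d/2}$. Also $|u_D-u_Q|\lesssim r^{-d/2}\|u-u_Q\|_f$. Applying (15) on $D$ and on $Q$, we get

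$$|\mathrm{Cov}_f(\psi,u)|\le\Big|\int\psi\,(u-u_D)f\Big|+\Big|\int\psi f\Big|\,|u_D-u_Q|\lesssim\big((1+r^2/\Delta)\,\mathcal D^Q(u)\big)^{1/2}.$$

The same bound holds with $r=1$ for a basis of $V_0$.

For a stationary reversible chain, a bound $\mathrm{Cov}_f(\psi,u)^2\le v\,\mathcal D^Q(u)$ for all $u$ implies $\mathrm{Var}(N^{-1}\sum_{i\le N}\psi(Y_i))\le2v/N$, by the spectral theorem [23]. Let $\hat f$ be the projection density estimator on $V_J$ based on $Y_1,\dots,Y_N$. With gradients taken piecewise, $\|\nabla h\|_{L^2}\lesssim2^l\|h\|_{L^2}$ for $h\in V_l$. Summing over levels and adding the approximation error gives

$$\mathbb E\big[\|\hat f-f\|_{L^2(Q)}^2+\|\nabla\hat f-\nabla f\|_{L^2(Q)}^2\big]\lesssim2^{-2Js}+\frac{2^{J(d+2)}}N+\frac{2^{Jd}}{N\Delta}.$$

For $N\Delta\ge1$, choose $2^J\simeq N^{1/(2s+2+d)}\wedge(N\Delta)^{1/(2s+d)}$. Let $\hat b_N$ be the projection of $\nabla\hat f/(2(\hat f\vee c_0))$ onto the ball of radius $A+1$, where $c_0(d,A)$ is a lower bound for $f$. Since $\nabla B=\nabla f/(2f)$ on $Q$,

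$$\mathbb E\|\hat b_N-\nabla B\|_f^2\lesssim e(N):=N^{-2s/(2s+2+d)}+(N\Delta)^{-\beta}.$$

For $N\Delta<1$, set $\hat b_N=0$.

*Step 3: the random number of visits.* We return to $X_0\sim\mu$. If $\nu_Q<2$, put $\hat b=0$ on $Q$. Otherwise let $N$ be the power of two with $2N\le\nu_Q<4N$. On $Q$, let $\hat b$ be the average of $\hat b_N(Y_i,\dots,Y_{i+N-1})$ over $i=1,\dots,N$.

The loss $\|\hat b-\nabla B\|_f^2$ is always bounded, which suffices if $T\mu(Q)<32$. Suppose that $T\mu(Q)\ge32$ and $\nu_Q\ge n\mu(Q)/8$. Then $N>N_0:=n\mu(Q)/32\ge1/\Delta$. By convexity, the loss is at most

$$\frac1{N_0}\sum_{N'>N_0}\ \sum_{i<n}1_Q(X_{i\Delta})\,\|\hat b_{N'}^{(i)}-\nabla B\|_f^2.$$

Here $N'$ runs over powers of two, and $\hat b_{N'}^{(i)}$ uses the first $N'$ visits from time $i\Delta$ onwards. Given $X_{i\Delta}\in Q$, the variable $X_{i\Delta}$ has density $f$. By Step 2, the display has mean at most a multiple of $\sum_{N'>N_0}e(N')\lesssim e(n\mu(Q))$.

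Multiply by $\mu(Q)$, sum over $Q$, and use (16) on the remaining events. The risk is at most a multiple of $\varepsilon_B^2(T,\Delta)+m_B(cT)$. ∎

## Appendix: Computations for the examples

**Example 2.1.** Put $R_k=R(Q_0,Q_k)$ for $k\ne0$. The triangle inequality for $\sqrt R$ gives

$$\mu(Q_0)\sum_{k\ne0}\mu(Q_k)e^{-T/R_k}\le m(T)\le2\sum_{k\ne0}\mu(Q_k)e^{-T/(4R_k)}. \tag{17}$$

Let $D$ be the centred ball of radius $|k|+\sqrt d$, on which $\mu\gtrsim\mu(Q_k)$. By [14, Lemma 7.16], $u(x)$ differs from its Lebesgue average over $D$ by at most $C\int_D|\nabla u(z)||x-z|^{1-d}dz$. Averaging over $x\in Q_k$ and over $x\in Q_0$ yields

$$|u_{Q_k}-u_{Q_0}|\lesssim\int_D|\nabla u(z)|\big\{(1+|z-k|)^{1-d}+(1+|z|)^{1-d}\big\}\,dz.$$

The Cauchy–Schwarz inequality gives $R_k\lesssim\kappa_d(|k|)/\mu(Q_k)$. Here $\kappa_1(x)=x$, $\kappa_2(x)=\log(1+x)$, and $\kappa_d=1$ for $d\ge3$. For $d\ge3$, it follows that $m(cT)\lesssim\sum_Q\mu(Q)e^{-c'T\mu(Q)}\lesssim\varepsilon^2(T)$.

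For polynomial tails, the bound on $R_k$ is sharp as $|k|\to\infty$. For $d\ge3$ this is (11). For $d=1$, test with $(|k|/2-|x-k|)_+$. For $d=2$, test with $\log_+(|k|/(2+2|x-k|))$. Then (17) gives $m(T)\simeq x_T^{-\gamma}$, where $x_T^{d+\gamma}\kappa_d(x_T)=T$. Direct integration shows that $\varepsilon^2(T)$ has order $T^{-\beta}$, $T^{-\beta}\log T$ or $T^{-\gamma/(\gamma+d)}$, according as $\gamma>2s$, $\gamma=2s$ or $\gamma<2s$. Theorem 2.1 gives the stated rate.

**Example 2.2.** The derivatives of $\log\mu$ and the integral $\int\mu^{1-\beta}$ are bounded uniformly in $L$. Hence $\varepsilon^2(T)\simeq T^{-\beta}$. The log-concave density $\nu_+=\nu(\cdot-Le_1)$ satisfies a Poincaré inequality. It is at most $2\mu$ everywhere and at least $\mu$ on $\{x_1\ge0\}$. So $(u_Q-\int u\,d\nu_+)^2\lesssim\mathcal E(u)/\mu(Q)$ for cubes in that half-space, and likewise in the other. Therefore

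$$R(Q,Q')\lesssim R_L+\frac1{\mu(Q)}+\frac1{\mu(Q')},\qquad e^{-T/R_L}\lesssim m(T)\lesssim e^{-cT/R_L}+\varepsilon^2(T).$$

Chaining the adjacent cubes between the two wells gives $R_L\lesssim L^2e^L$. Testing with $(-1)\vee x_1\wedge1$ gives $R_L\gtrsim L^{1-d}e^L$.

**Example 2.3.** Let $h\ge1$ be smooth and one-periodic, with $h(0)=1$ and $h=2/\kappa$ on $[\frac12,\frac34]$. Take a smooth $B_0$ with $2B_0(x)=-|x|\,h(\log_2|x|)$ for $|x|\ge1$. Let $T_j=\exp(2^{j+1}/\kappa)$. The cube $Q=Q_{2^{j+1}e_1}$ has mass of order $T_j^{-\kappa}$.

Let $u$ be the radial function that rises linearly from $0$ at radius $2^{j+1/2}$ to $1$ at radius $2^{j+3/4}$. Then $\mathcal E(u)\lesssim2^{jd}\exp(-2^{j+3/2}/\kappa)\lesssim1/T_j$. Hence $R(Q_0,Q)\gtrsim T_j$ for large $j$, and $m(CT_j)\gtrsim T_j^{-\kappa}$.
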